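\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand\Eq[1]{Eq.~(\ref{eq:#1})}

\begin{document}

\title{Exact bounds on $N$-body Efimov energies beyond log-normal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binding energies $B_N$ of bosons attracted through a Gaussian auxiliary field are shown to obey a family of inequalities that follow from the statistics of the correlator and from Galilean invariance. At the unitary point they give $B_{2n}\ge\frac12n(n-1)[1+(n-2)/(9n-3)]B_4$, along with bounds for odd $N$, so the log-normal prediction fails by a fixed margin for every continuum regulator of this kind. For lattice regulators with positive hopping, the closure of the set of possible spectra is determined exactly, and the log-normal prediction is the optimal lower bound.
\end{abstract}

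\maketitle

The fluctuations of a Monte Carlo correlator contain spectral information, since its moments are the correlators of larger systems \cite{Lepage}. Nicholson \cite{Nicholson} applied this idea to the clusters that accompany Efimov trimers \cite{Efimov} at the unitary point, where two particles are on the verge of binding. Taking the two-particle correlator to be log-normal (LN), as lattice data suggested \cite{Endres,Nicholson}, she predicted the binding energies
\begin{equation}
\label{eq:LN}
B_{2n}=\tfrac12 n(n-1)B_4 .
\end{equation}
Direct calculations for small clusters tend to lie above this curve \cite{vS10,vS11,GK}. Larger clusters are sensitive to the regulator \cite{YB}, and they saturate when a repulsive three-body force is present \cite{Carlson}. Corrections to \Eq{LN} are being estimated by lattice and large-flavor methods \cite{Kacir}, but their size has not been established.

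Exact information is more limited. The Hall-Post inequalities \cite{HP} compare systems with different couplings. At fixed coupling, the bounds of Bruch and Sawada \cite{BS} and Lim \cite{Lim} say that the binding energy per pair increases with $N$, so that $B_6\ge\frac52B_4$. More follows from a theorem of Chen \cite{Chen}, anticipated by Auffinger and Chen \cite{AC} and by Guerra: if $f$ is a convex function of a Gaussian vector and has all exponential moments, then $p^{-1}\ln\langle e^{pf}\rangle$ is convex in $p$. Liu and Xie \cite{LX} applied this to directed polymers, whose partition functions are propagators in an auxiliary field. As we note below, it turns \Eq{LN} into a lower bound. However, an LN variable saturates Chen's inequality, which therefore cannot separate the spectrum from \Eq{LN}. For discrete polymers, Junk and Lacoin have found power-law tails and the near-critical growth of moments \cite{JL}, but these results do not fix ratios of energies.

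In this work we show that Galilean invariance yields a strictly stronger inequality. We first relate the energies to the moments of the propagator, and then study these moments in the frame of one particle. This gives explicit bounds for even and odd $N$, which we compare with published energies. Finally, we determine the spectra that are possible on a lattice, where the symmetry is absent.

We consider the Hamiltonians
\begin{align}
H_N&=-\sum_{i}\frac{\nabla_i^2}{2M}-\sum_{i<j}V(x_i-x_j),\nonumber\\
V(x)&=\int\cos(q\cdot x)\,\sigma(dq),
\label{eq:H}
\end{align}
in any dimension, where $\sigma$ is a finite positive measure. These are the continuous potentials generated by a real Gaussian field with covariance $\langle\phi(\tau,x)\phi(\tau',x')\rangle=\delta(\tau-\tau')V(x-x')$. They include Gaussian and exponential wells, and every regularization of the contact interaction that smears the auxiliary field with a square-integrable profile. The binding energy $B_N=-\inf\operatorname{spec}H_N$ is the same for bosons and for distinguishable particles. The only property of the unitary point that our bounds use is $B_2=0$.

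On a given field, the propagator from a point source to a zero-momentum sink is an average over Brownian paths $X$ of variance $\tau/M$ per component,
\begin{equation}
Z=\E_X\exp\Big[\int_0^T\!\phi(\tau,X_\tau)\,d\tau-\tfrac12V(0)T\Big].
\end{equation}
The two-particle correlator is $Z^2$, with moments $\mathcal M_n=\langle Z^{2n}\rangle$. Let $\Gamma(p)=\ln\langle Z^p\rangle$. For integer $N$, the field average and the Feynman-Kac formula give
\begin{align}
e^{\Gamma(N)}&=\E\exp\sum_{i<j}\int_0^T V(X^i_\tau-X^j_\tau)\,d\tau\nonumber\\
&=(e^{-TH_N}1)(0),
\label{eq:moments}
\end{align}
and therefore
\begin{equation}
\label{eq:limit}
\lim_{T\to\infty}\Gamma(N)/T=B_N .
\end{equation}
Indeed, for any smooth normalized $\psi$ of compact support, positivity of the kernel of $e^{-H_N}$ and Jensen's inequality give $e^{\Gamma(N)}\ge c_\psi e^{-(T-1)\langle\psi|H_N|\psi\rangle}$. In the other direction, paths ending farther than $T^2$ from the origin contribute a vanishing amount, because $V$ is bounded. The others contribute at most $e^{(T-1)B_N}$ times a power of $T$.

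Define $g(p)=\Gamma(p)/[p(p-1)]$. Our main result is that, for every $V$ in \Eq{H}, every $T$, and every integer $k\ge2$, the sequence
\begin{equation}
\label{eq:main}
\big[g(N)-g(k)\big]\,\frac{(k+1)N-k}{N-k},\qquad N>k,
\end{equation}
is nonnegative and nondecreasing in $N$. By \Eq{limit}, the same holds with $g(N)$ replaced by the binding energy per pair, $B_N/\binom N2$.

To prove this, we first reduce to finitely many variables. Replace the time integral in \Eq{moments} by a Riemann sum, and $\sigma$ by finitely many point masses of the same total weight. As these approximations are refined, the exponent stays bounded and converges on every path. Thus $\Gamma(N)$ converges for each integer $N$, and it suffices to treat the discretized theory.

A path is now specified by its rescaled increments $x$, a vector with the standard Gaussian distribution $\mu$. The interaction of two paths is a finite sum, $U(x-x')=\sum_\nu c_\nu^2\cos[q_\nu\cdot(x-x')]$. Let $F(x)$ have components $c_\nu\cos(q_\nu\cdot x)$ and $c_\nu\sin(q_\nu\cdot x)$. Then
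\begin{equation}
\label{eq:F}
F(x)\cdot F(x')=U(x-x'),\quad F(x+y)=O_yF(x),
\end{equation}
where $O_y$ is an orthogonal matrix. The moments are those of
\begin{equation}
\label{eq:Z}
Z(\phi)=\int\mu(dx)\,e^{\phi\cdot F(x)-U(0)/2},
\end{equation}
with $\phi$ a standard Gaussian vector. Since $F$ is bounded, $\ln Z$ has a bounded gradient and $\Gamma(p)$ is smooth for real $p$. We take $p>1$, write $m=p-1$, and denote $d/dp$ by a prime.

We next move to the frame of one particle. By \Eq{Z}, weighting the field with one power of $Z$ amounts to drawing a path $y$ from $\mu$ and shifting the field by $F(y)$. This is the size-biased representation used for polymers by Birkner \cite{Birkner}. Rotating the unshifted field by $O_y$ leaves its distribution unchanged, so
\begin{equation}
\label{eq:planted}
e^{\Gamma(p)}=\E\,e^{mA(y,w)},\quad A=\ln Z\big(O_yw+F(y)\big),
\end{equation}
where $y$ and $w$ are independent standard Gaussian vectors. Both $|A|$ and $|\nabla A|$ are at most a constant times $1+|w|$. Substituting $x=y+r$ in \Eq{Z} and using \Eq{F}, we find
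\begin{equation}
A+\tfrac12|y|^2=\ln\!\int\!\mu(dr)\,e^{w\cdot F(r)-y\cdot r+U(r)-U(0)/2}.
\end{equation}
This is where Galilean invariance enters: the motion of the frame appears only through the linear term $y\cdot r$ and the kinetic term $\frac12|y|^2$. By H\"older's inequality, the right-hand side is jointly convex in $(y,w)$. Hence, for any displacement,
\begin{align}
A(y+\Delta y,w+\Delta w)\ge{}&A+\nabla_yA\cdot\Delta y+\nabla_wA\cdot\Delta w\nonumber\\
&-\tfrac12|\Delta y|^2 .
\label{eq:semi}
\end{align}

We will use two standard results of stochastic analysis, due to F\"ollmer \cite{Follmer} and to Bou\'e and Dupuis \cite{BD}; see Ref.~\cite{Lehec} for both. The second is also the basis of Chen's proof. Let $W_s$ be a standard Brownian motion in an auxiliary time $s$. Let $\Pi_s$ be deterministic orthogonal projectors with $\int\Pi_s\,ds=1$, so that $\eta=\int\Pi_s\,dW_s$ is a standard Gaussian vector. Let $G$ be smooth, with $G$ and $\nabla G$ growing at most linearly, and let $\Q$ be the probability measure obtained by reweighting with $e^{G(\eta)}$. The first result states that, under $\Q$, $W$ is a Brownian motion plus the drift $\alpha_s=\Pi_s\E_\Q[\nabla G(\eta)\,|\,W_{\le s}]$, and that
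\begin{equation}
\label{eq:Follmer}
\E_\Q G-\ln\E\,e^{G}=\tfrac12\,\E_\Q\!\int|\alpha_s|^2ds .
\end{equation}
The second concerns a vector $\eta^0$ built in the same way from a Brownian motion in any filtration. For every adapted $\alpha_s=\Pi_s\alpha_s$ with $\E\int|\alpha_s|^2ds<\infty$,
\begin{equation}
\label{eq:BD}
\ln\E\,e^{G}\ge\E\Big[G\Big(\eta^0+\!\int\!\alpha_s\,ds\Big)-\tfrac12\!\int|\alpha_s|^2ds\Big].
\end{equation}

We apply the first result to $\eta=(y,w)$ and $G=mA$, generating $y$ during $0\le s\le1$ and $w$ afterward, during $1\le s\le2$. For $0\le t\le1$, put
\begin{equation}
u_t=\E_\Q[\nabla_yA\,|\,W_{\le t}],\quad v_t=\E_\Q[\nabla_wA\,|\,W_{\le1+t}].
\end{equation}
Let $\bar u$ and $\bar v$ be their integrals over $t$, and let $I_y=\E_\Q\int_0^1|u_t|^2dt$ and $I_w=\E_\Q\int_0^1|v_t|^2dt$. Then
\begin{equation}
y=y^0+m\bar u,\qquad w=w^0+m\bar v,
\end{equation}
where $(y^0,w^0)$ is built from a $\Q$-Brownian motion. Since $\E_\Q A=\Gamma'$, \Eq{Follmer} becomes
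\begin{equation}
\label{eq:Itot}
\tfrac12(I_y+I_w)=\frac{m\Gamma'-\Gamma}{m^2}=(pg)' .
\end{equation}

To bound $I_y$, we repeat this calculation in the laboratory frame. Let $w_t$ be the part of $w$ accumulated by time $1+t$, and set $\phi_t=O_yw_t+tF(y)$. Before reweighting, and given $y$, this is a Brownian motion with constant drift $F(y)$. By the Cameron-Martin formula, its law averaged over $y$ has density $Z(\phi_1)$ relative to Wiener measure. Under $\Q$ the density is therefore proportional to $Z(\phi_1)^p$. Applying \Eq{Follmer} to this path, with $G=p\ln Z$, gives
\begin{align}
\tfrac12I_0&=\frac{p\Gamma'-\Gamma}{p^2}=[(p-1)g]',\nonumber\\
I_0&\equiv\E_\Q\!\int_0^1\big|\E_\Q[\nabla\ln Z(\phi_1)\,|\,\phi_{\le t}]\big|^2dt .
\label{eq:I0}
\end{align}
Now $O_yv_t=\E_\Q[\nabla\ln Z(\phi_1)\,|\,W_{\le1+t}]$, and $\phi_{\le t}$ is determined by $W_{\le1+t}$. Jensen's inequality thus gives $I_w\ge I_0$. Subtracting \Eq{I0} from \Eq{Itot},
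\begin{equation}
\label{eq:Iy}
0\le\tfrac12I_y\le g'(p).
\end{equation}

The last step is to use the drifts belonging to the $p$th moment as a trial for the $k$th. Write $j=k-1$, and scale the drift of the frame by a free parameter $\beta$. Equations~(\ref{eq:planted}) and (\ref{eq:BD}) give
\begin{equation}
\label{eq:trial}
\Gamma(k)\ge j\,\E_\Q A(y^0+\beta\bar u,\,w^0+j\bar v)-\frac{\beta^2I_y+j^2I_w}{2}.
\end{equation}
The argument of $A$ differs from $(y,w)$ by $\Delta y=(\beta-m)\bar u$ and $\Delta w=(j-m)\bar v$. The definitions of $u$ and $v$ imply $\E_\Q[\nabla_yA\cdot\bar u]=I_y$ and $\E_\Q[\nabla_wA\cdot\bar v]=I_w$, while the Cauchy-Schwarz inequality gives $\E_\Q|\bar u|^2\le I_y$. By \Eq{semi}, the expectation in \Eq{trial} is therefore at least
\begin{equation}
\Gamma'+(\beta-m)I_y+(j-m)I_w-\tfrac12(\beta-m)^2I_y .
\end{equation}
Collecting terms,
\begin{align}
\Gamma(k)\ge{}&j\Gamma'+\tfrac12j(j-2m)(I_y+I_w)\nonumber\\
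&-\tfrac12\big[(\beta-j)^2+j(\beta-m)^2\big]I_y .
\end{align}
The choice $\beta=m$ would lead back to Chen's inequality. We instead take the optimal value $\beta=jp/k$, for which the square bracket equals $j(p-k)^2/k$. Dividing by $j$, and using \Eq{Itot} and $\Gamma'=pg+m(pg)'$, we obtain
\begin{equation}
\label{eq:tangent}
kg(k)\ge pg+(k-p)(pg)'-\frac{(p-k)^2}{2k}\,I_y .
\end{equation}
Inserting \Eq{Iy} and rearranging,
\begin{equation}
k^2\big[g(p)-g(k)\big]\le(p-k)\big[(k+1)p-k\big]\,g'(p).
\end{equation}
For $p>k$, this says precisely that the expression in \Eq{main}, with $N=p$, has a nonnegative derivative. The expression is itself nonnegative because $g'\ge0$. This completes the proof.

We now specialize to the unitary point. Setting $k=2$ and $B_2=0$, we find that
\begin{equation}
\label{eq:unitary}
\frac{(3N-2)\,B_N}{N(N-1)(N-2)}\quad\text{is nondecreasing for }N\ge3 .
\end{equation}
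In particular, for $n\ge2$,
\begin{equation}
\label{eq:even}
B_{2n}\ge\tfrac12n(n-1)\Big[1+\frac{n-2}{9n-3}\Big]B_4 .
\end{equation}
Thus $B_6\ge\frac{25}{8}B_4$, and the ratio of the bound to \Eq{LN} rises toward $10/9$ with increasing $n$. Since the Efimov effect binds three particles in a short-range well at unitarity, $B_4>0$ and \Eq{LN} cannot hold. The constants do not depend on the shape or range of $V$. The margin therefore survives any limit of such regulators in which the energy ratios converge.

The departure from LN can also be tested at finite $T$, without tuning the interaction or isolating a ground state. Comparing $N=4$ and $N=6$ in \Eq{main}, with $k=2$, gives
\begin{equation}
\frac{\mathcal M_3\,\mathcal M_1^3}{\mathcal M_2^3}\ge\Big(\frac{\mathcal M_2}{\mathcal M_1^6}\Big)^{1/8}\ge1 .
\end{equation}
The left-hand side equals one for any LN distribution. At unitarity it must instead grow at least as fast as $e^{B_4T/8+o(T)}$.

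Odd numbers of particles require no separate assumption. For example, \Eq{unitary} gives $B_4\ge\frac{14}5B_3$ and $\frac{25}{13}B_4\le B_5\le\frac8{13}B_6$. If both $B_3$ and $B_4$ are known, the case $k=3$ of \Eq{main} is more informative:
\begin{equation}
B_5\ge\frac{130B_4-90B_3}{51},\qquad B_6\ge\frac{65B_4-60B_3}{14}.
\end{equation}
Any potential in our class that reproduces the universal ratio $B_4/B_3=4.61$ \cite{Deltuva} must then have $B_5\ge9.98B_3$, close to the value $10.1B_3$ reported in Ref.~\cite{vS11}. It must also have $B_6\ge3.71B_4$, more than $23\%$ above the LN prediction.

It is natural to ask what remains without Galilean invariance. On $\mathbb Z^3$, let $V$ have finite range and the form in \Eq{H}. Replace the kinetic energy by $h=\sum_zJ(z)(1-\tau_z)$, where $\tau_z$ translates by $z$, and the hopping $J(z)=J(-z)\ge0$ has finite range and connects all sites. The path $X$ is now a random walk. Equations~(\ref{eq:moments}), (\ref{eq:limit}) and (\ref{eq:Z}) remain valid, although $\mu$ is no longer Gaussian. Since $\ln Z$ is convex in $\phi$, Chen's theorem shows at once that $B_N/N$ is convex for $N\ge1$. With $B_2=0$, this gives $B_{2n}\ge\frac12n(n-1)B_4$.

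We show that convexity is the only constraint. Let $b_1=b_2=0,b_3,\dots,b_R$ be any numbers for which $b_N/N$ is convex. Then there are lattice models, tuned exactly to the two-body threshold, whose energies $B_1,\dots,B_R$ are arbitrarily close to these numbers. The construction has one length scale for each change of slope, in the spirit of Derrida's generalized random energy model \cite{Derrida}. Write
\begin{equation}
b_N=N\sum_{a=2}^{r}t_a\,(N-a)_+,\qquad t_a\ge0,\quad r<R,
\end{equation}
where $x_+=\max(x,0)$. After an arbitrarily small change, we may assume $t_2>0$.

Let $\chi_L(x)=\prod_{i=1}^3(1-|x_i|/L)_+$, and let $P_L$ denote convolution with $\chi_L/L^3$. Its Fourier transform is
\begin{equation}
\hat P_L(q)=\prod_{i=1}^3\Big[\frac{\sin(Lq_i/2)}{L\sin(q_i/2)}\Big]^2\in[0,1].
\end{equation}
Define $D_L$ as the Brillouin-zone average of $\hat P_L/(1-\hat P_L)$. For even $L$ we have $\hat P_L\le\hat P_2$, and $D_2$ is finite in three dimensions. Dominated convergence then gives $D_L\to0$ as $L\to\infty$ through even values. If $1_S$ projects onto a finite set of sites $S$, the nonnegative operator $1_SP_L(1-P_L)^{-1}1_S$ has trace $|S|D_L$. Hence $\|1_S(1-P_L)^{-1}1_S\|\le1+|S|D_L$, or equivalently
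\begin{equation}
\label{eq:BSch}
1-P_L\ge\frac{1_S}{1+|S|D_L}.
\end{equation}

Fix a small $\delta>0$ and set $\ell_r=1$. For $a=r,r-1,\dots,2$ in turn, choose an even $L_a\ge\ell_a$ with $R(2\ell_a)^3D_{L_a}\le\delta$, and then integers $s_a\ge L_a/\delta$ and $\ell_{a-1}\ge s_a/\delta$. Put $s_a=1$ for $a>r$. The model is
\begin{equation}
h=\sum_a(a-1)t_a(1-P_{L_a}),\quad V=2\lambda\sum_at_a\chi_{\ell_a},
\end{equation}
with a coupling $0<\lambda\le2$.

For an upper bound on $B_N$, let $\theta_i^a$ equal one if $\chi_{\ell_a}(x_i-x_j)>0$ for some $j\ne i$, and zero otherwise. Then $2\sum_{i<j}\chi_{\ell_a}(x_i-x_j)\le(N-1)\sum_i\theta_i^a$. With the other particles held fixed, \Eq{BSch} shows that $1-P_{L_a}$, acting on particle $i$, is at least $\theta_i^a/(1+\delta)$. Since $0\le\sum_i\theta_i^a\le N$,
\begin{equation}
\label{eq:upper}
B_N\le N\sum_at_a\Big[\lambda(N-1)-\frac{a-1}{1+\delta}\Big]_+ .
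\end{equation}

For a lower bound, with $3\le N\le R$, place every particle in the uniform state on a cube of side $s_N$. For $a\ge N$, the expectation of $1-P_{L_a}$ is at most $3\delta$, and $\chi_{\ell_a}\ge0$. For $a<N$, that expectation is at most one, and $\chi_{\ell_a}\ge1-3\delta$ for every pair. Therefore
\begin{equation}
\label{eq:lower}
B_N\ge N\sum_{a<N}t_a\big[\lambda(N-1)-(a-1)\big]-O(\delta).
\end{equation}
Placing two particles in the cube of side $s_3$ likewise gives $B_2\ge2t_2(\lambda-1)-O(\delta)$, whereas \Eq{upper} gives $B_2=0$ for $\lambda\le1/(1+\delta)$. The two-body threshold thus lies at $\lambda=1+O(\delta)$. At that coupling, Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) yield $B_N=b_N+O(\delta)$, as claimed.

The LN spectrum is the case $r=2$, for which $b_N=t_2N(N-2)$. It is approached by an on-site attraction with widely spread hopping, so \Eq{LN} is the best possible lower bound on the lattice. Other choices of $t_a$ make $B_6/B_4$ as large as desired. Within this class of regulators, $B_2$ and $B_4$ do not determine the higher energies.

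In summary, the statistics of the correlator give exact constraints on the $N$-body spectrum with no assumption about the form of its distribution. For the lattice models above, these constraints are exhausted by the convexity of $B_N/N$, and the LN formula lies on the boundary of the allowed set. In the continuum, Galilean invariance gives the stronger inequality of \Eq{main}, which excludes that formula by a uniform margin.

The positivity of the weights is essential to our argument. We have not treated the improved lattice action of Ref.~\cite{Nicholson}, whose hard momentum cutoff need not preserve it. Nor do the bounds extend to repulsive three-body forces, since \Eq{unitary} is incompatible with saturation. We also do not claim that the continuum constants are optimal. If the last term of \Eq{tangent} could be removed, $B_N/(N-1)$ would be convex, giving $B_4\ge3B_3$ and $B_6\ge\frac{10}3B_4$ at unitarity. Whether this stronger statement holds is left open.

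\end{document}
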